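\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Homeo}{\mathrm{Homeo}_+(\mathbb{R})}
\newcommand{\SLO}{\mathcal{S}_{LO}}
\newcommand{\SLs}{\mathcal{S}_{L}}
\newenvironment{pf}[1]
{\par\medskip\noindent\textit{Proof of #1.}\ \def\pfname{#1}}
{\hspace*{\fill}$\square$(\pfname)\par\medskip}

\begin{document}
\baselineskip 15pt

\title{Left-orderable, non--$L$--space surgeries on closed $3$--braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi and Teragaito found infinitely many hyperbolic knots all of whose nontrivial surgeries are hyperbolic, have left-orderable fundamental group, and are not $L$--spaces. We give a short proof of their theorem, using the closures of the braids $(\sigma_1^3\sigma_2^{-3})^n$. For each slope we write down an action of the fundamental group on the line. Amphicheirality excludes $L$--space surgeries, and one application of Thurston's Dehn filling theorem gives hyperbolicity for all slopes at once. The same braids also yield the corresponding theorem for satellite knots.
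\end{abstract}

\maketitle

\section{Introduction}
\label{section:Introduction}

A nontrivial group is \textit{left-orderable} when it carries a total order that is invariant under left multiplication. A rational homology $3$--sphere $M$ is an \textit{$L$--space} when the rank of $\widehat{HF}(M)$, taken over $\mathbb{Z}_2$, equals $|H_1(M;\mathbb{Z})|$. Boyer, Gordon and Watson \cite{BGW} conjectured that every irreducible rational homology $3$--sphere has exactly one of two properties: its fundamental group is left-orderable, or it is an $L$--space.

For a knot $K \subset S^3$, write $E(K)$ for its exterior and $K(r)$ for the result of $r$--surgery. As in \cite{MT}, put
\begin{align*}
\SLO(K) &= \{ r \in \mathbb{Q} \mid \pi_1(K(r)) \text{ is left-orderable} \},\\
\SLs(K) &= \{ r \in \mathbb{Q} \mid K(r) \text{ is an $L$--space} \}.
\end{align*}
Since $L$--space surgeries are rare, one expects a typical knot to satisfy $\SLO(K) = \mathbb{Q}$ and $\SLs(K) = \emptyset$. The purpose of this note is to give a short proof of the following result.

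\begin{theorem}[Motegi--Teragaito \cite{MT}]
\label{main}
Infinitely many hyperbolic knots $K$ satisfy all three of the following conditions.
\begin{enumerate}
\item For every $r \in \mathbb{Q}$, the manifold $K(r)$ is hyperbolic.
\item $\SLO(K) = \mathbb{Q}$.
\item $\SLs(K) = \emptyset$.
\end{enumerate}
\end{theorem}

Throughout, $n$ is a positive integer not divisible by $3$, and
$$K_n = \text{the closure of the $3$--braid } \beta^n, \qquad \beta = \sigma_1^3\sigma_2^{-3}.$$
Since $\beta$ permutes the strands cyclically, $K_n$ is a knot. We show that it satisfies (1)--(3) whenever $n$ is large.

The proof in \cite{MT} depends on the determination of the left-orderable surgeries on torus knots, the cabling conjecture for periodic knots, equivariant torus decompositions, the classification of non-hyperbolic surgeries on periodic hyperbolic knots, and Ni's theorem that knots with $L$--space surgeries are fibered. None of these is needed here. Condition (2) comes from a computation with two $2 \times 2$ matrices and a labeling of the braid diagram (Section~\ref{LO}). Condition (3) holds because $K_n$ is amphicheiral (Section~\ref{L}). For (1), we note that $K_n(r)$ covers an orbifold filling of one fixed hyperbolic link exterior, and that both filling coefficients tend to infinity with $n$, uniformly in $r$ (Section~\ref{hyp}). Besides textbook facts, we use the four general results stated as Theorems~\ref{BRW}, \ref{OS}, \ref{fibered} and \ref{filling}.

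Several ideas come from earlier work. The knot $K_1$ is the square knot, and $K_n$ is obtained from it by the periodic construction of \cite{MT}. That paper also introduced the use of two oppositely handed trefoils to reach slopes of both signs, and it reports Clay's treatment of the knot $10_{99}$ by an epimorphism onto the trefoil group. Lemma~\ref{trefoil} is a matrix form of the classical actions of Seifert fibered groups on the line; see \cite{EHN}. Boyer, Gordon and Watson \cite{BGW} combined lifted $SL_2(\mathbb{R})$--representations with amphicheirality to treat the slopes in $(-4,4)$ on the figure-eight knot, and Culler and Dunfield \cite{CD} developed such representations systematically. Later Zung \cite{Zung} used taut foliations to prove (2) for the figure-eight knot, which fails (1). For recent results on large slopes of both signs, see \cite{Wang}.

With a little more work the same braids give the satellite theorem of \cite{MT}, where finitely many exceptions were allowed in the first assertion.

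\begin{theorem}
\label{satellite}
Every nontrivial knot $J$ is a companion of infinitely many prime satellite knots $K$ such that:
\begin{enumerate}
\item for every $r \in \mathbb{Q}$, the manifold $K(r)$ is toroidal and is not a graph manifold;
\item $\SLO(K) = \mathbb{Q}$;
\item $\SLs(K) = \emptyset$.
\end{enumerate}
\end{theorem}

\section{Left-orderable surgeries on closed $3$--braids}
\label{LO}

The group $\Homeo$ of increasing homeomorphisms of $\mathbb{R}$ is left-orderable: enumerate $\mathbb{Q}$, and compare two maps at the first rational where they differ. We will apply the following criterion to it.

\begin{theorem}[{\cite[Theorem 1.1]{BRW}}]
\label{BRW}
Let $M$ be a compact, connected, orientable, irreducible $3$--manifold. If $\pi_1(M)$ has a nontrivial homomorphism to a left-orderable group, then $\pi_1(M)$ is left-orderable.
\end{theorem}

\begin{proposition}
\label{action}
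For every $r \in \mathbb{Q}$ there is a nontrivial homomorphism $\pi_1(K_n(r)) \to \Homeo$.
\end{proposition}

We prepare three lemmas. The first lets us restrict attention to $r \le 0$.

\begin{lemma}
\label{mirror}
The knot $K_n$ is amphicheiral. In particular, $K_n(-r)$ is homeomorphic to $K_n(r)$.
\end{lemma}

\begin{pf}{Lemma~\ref{mirror}}
The mirror image of $K_n$ is the closure of $(\sigma_1^{-3}\sigma_2^{3})^n$. Conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and $\sigma_2$, so it turns this braid into $(\sigma_2^{-3}\sigma_1^{3})^n$. The latter is a cyclic permutation of $\beta^n$.
\end{pf}

Write $\tau_u$ for the translation $t \mapsto t+u$ of $\mathbb{R}$.

\begin{lemma}
\label{trefoil}
Let $0 < \theta \le \pi/6$ and $a = \tau_\theta$. There is $b \in \Homeo$ such that $aba = bab$ and $(aba)^2 = \tau_\pi$.
\end{lemma}

\begin{pf}{Lemma~\ref{trefoil}}
Since $0 < \sin\theta \le 1/2$, we can choose $s > 0$ with $(s+s^{-1})\sin\theta = 1$. Put
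$$X = \begin{pmatrix} 0 & -s \\ s^{-1} & 0 \end{pmatrix}, \qquad
R = \begin{pmatrix} \cos\theta & -\sin\theta \\ \sin\theta & \cos\theta \end{pmatrix}, \qquad Y = XR^{-1}.$$
These matrices have determinant $1$, while $\mathrm{tr}\, X = 0$ and $\mathrm{tr}\, Y = (s+s^{-1})\sin\theta = 1$. Hence $X^2 = Y^3 = -I$ by the Cayley--Hamilton theorem.

Let $SL_2(\mathbb{R})$ act on the circle $\mathbb{R}/2\pi\mathbb{Z}$ of rays from the origin in $\mathbb{R}^2$. Then $a$ is a lift of $R$. As $\det(v, Xv) > 0$ for all $v \ne 0$, the matrix $X$ has a lift $x \in \Homeo$ with $0 < x(t) - t < \pi$ for all $t$. The lift $y = xa^{-1}$ of $Y$ then satisfies $-\theta < y(t) - t < \pi$. Both $x^2$ and $y^3$ are lifts of $-I$, so each is a translation by an odd multiple of $\pi$. The inequalities place these multiples in $(-\pi, 3\pi)$, and therefore
$$x^2 = y^3 = \tau_\pi.$$
Now put $b = a^{-1}y$. Then $aba = ya = x$ and $bab = a^{-1}y^2 = x^{-1}y^3 = x$.
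\end{pf}

Let $(\mu_n, \lambda_n)$ be a preferred meridian-longitude pair of $K_n$.

\begin{lemma}
\label{longitude}
For $0 < \theta \le \pi/6$ there is a homomorphism $\rho : \pi_1(E(K_n)) \to \Homeo$ with $\rho(\mu_n) = \tau_\theta$ and $\rho(\lambda_n) = \tau_{n(\pi - 6\theta)}$.
\end{lemma}

\begin{pf}{Lemma~\ref{longitude}}
We use the Wirtinger presentation \cite[Chapter 3]{BZ}. A homomorphism is specified by labeling the arcs of the diagram so that a strand labeled $g$, on passing under an arc labeled $h$ at a crossing of sign $\varepsilon$, acquires the label $h^{-\varepsilon} g h^{\varepsilon}$. The meridian is sent to the label of the initial arc. Our diagram has writhe zero, so the longitude is sent to the product, from left to right, of the elements $h^{\varepsilon}$ read at the successive undercrossings. Orient the braid downward, so that at the positive crossing $\sigma_i$ the strand entering in position $i$ goes under.

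Take $a, b$ from Lemma~\ref{trefoil} and put $c = b^{-1}ab$. The braid relation gives $ab = bc = ca$. Label the top of $\beta$ by $(a,b,b)$. Through the three crossings of $\sigma_1^3$ the first two labels become
$$(a,b) \longmapsto (b,c) \longmapsto (c,a) \longmapsto (a,b),$$
the overarcs being labeled $b, c, a$ in turn. In $\sigma_2^{-3}$ every arc is labeled $b$. So the bottom of $\beta$ is again labeled $(a,b,b)$. Repeating this labeling in each copy of $\beta$ defines $\rho$, and $\rho(\mu_n) = a$ if we start at the top in position $1$.

Follow the knot from that point through three consecutive copies of $\beta$.
$$
\begin{array}{c|c|c|c}
\text{copy} & \text{positions} & \text{read in } \sigma_1^3 & \text{read in } \sigma_2^{-3} \\ \hline
\text{first} & 1 \to 2 \to 3 & ba & b^{-1} \\
\text{second} & 3 \to 3 \to 2 & \text{nothing} & b^{-2} \\
\text{third} & 2 \to 1 \to 1 & c & \text{nothing}
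\end{array}
$$
We are now back in position $1$. Using $b^{-1}(ab) = (ab)a^{-1}$, the product read so far is
$$ba\, b^{-3} c = ba\, b^{-4} (ab) = ba^2 b\, a^{-4} = a^{-1}(aba)^2 a^{-5} = \tau_{\pi - 6\theta}.$$
One circuit of $K_n$ makes $3n$ passages through copies of $\beta$, so $\rho(\lambda_n)$ is the $n$th power of this element.
\end{pf}

\begin{pf}{Proposition~\ref{action}}
By Lemma~\ref{mirror} we may assume $r = p/q \le 0$, where $p, q$ are coprime and $q > 0$. Apply Lemma~\ref{longitude} with
$$\theta = \frac{n\pi}{6n - r} \in \Bigl(0, \frac{\pi}{6}\Bigr].$$
Then $\rho(\mu_n^p\lambda_n^q)$ is the translation by $p\theta + qn(\pi - 6\theta) = 0$. Thus $\rho$ descends to $\pi_1(K_n(r))$, and it is nontrivial because $\rho(\mu_n) = \tau_\theta$.
\end{pf}

\section{$L$--space surgeries on amphicheiral knots}
\label{L}

We recall the Ozsv\'ath--Szab\'o description of the $L$--space slopes of a knot. Here $g(K)$ denotes the genus.

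\begin{theorem}[{\cite[Proposition 9.6]{OS2}, \cite[Lemma 2.13]{Hedden}}]
\label{OS}
For a nontrivial knot $K$, the set $\SLs(K)$ is one of
$$\emptyset, \qquad [2g(K)-1, \infty) \cap \mathbb{Q}, \qquad (-\infty, 1-2g(K)] \cap \mathbb{Q}.$$
\end{theorem}

If $K$ is amphicheiral, then $\SLs(K)$ is invariant under $r \mapsto -r$, since being an $L$--space does not depend on orientation. Only the first of the three sets has this symmetry, so we obtain a well-known consequence.

\begin{corollary}
\label{amphi}
If $K$ is a nontrivial amphicheiral knot, then $\SLs(K) = \emptyset$.
\end{corollary}

\section{Hyperbolic surgeries on closed $3$--braids}
\label{hyp}

We call a compact $3$--manifold or $3$--orbifold \textit{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. Two theorems of Thurston are needed.

\begin{theorem}[\cite{Th2}]
\label{fibered}
The mapping torus of a pseudo-Anosov homeomorphism of a surface of finite type has a complete hyperbolic metric of finite volume.
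\end{theorem}

Let $W$ be a compact orientable $3$--manifold bounded by two tori $T_1, T_2$. Write a nonzero class $\gamma \in H_1(T_i)$ as $d\gamma'$, with $d \ge 1$ and $\gamma'$ primitive. To \textit{fill along $\gamma$} is to attach a solid torus with meridian $\gamma'$ whose core has cone angle $2\pi/d$. We denote the orbifold obtained by filling both tori by $W(\gamma_1, \gamma_2)$. An entry $*$ means that the corresponding torus is left unfilled.

\begin{theorem}[{\cite[Theorem 5.8.2]{Th1}, \cite[Appendix B]{BP}}]
\label{filling}
If $W$ is hyperbolic, there are finite sets $F_i \subset H_1(T_i)$ such that $W(\gamma_1, \gamma_2)$ is hyperbolic whenever each $\gamma_i$ is either $*$ or a nonzero class outside $F_i$.
\end{theorem}

Let $C$ be the braid axis and $W_n$ the exterior of $K_n \cup C$. Take $T_1$ to be the torus around $K_n$, and let $\nu_n \in H_1(T_2)$ be a meridian of $C$. For coprime $p, q$ we have
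$$E(K_n) = W_n(*, \nu_n), \qquad K_n(p/q) = W_n(p\mu_n + q\lambda_n, \nu_n).$$

\begin{proposition}
\label{hyperbolic}
There is $n_0$ with the following property. If $n \ge n_0$, then $W_n(\gamma_1, \gamma_2)$ is hyperbolic whenever $\gamma_1$ is $*$ or a primitive class $p\mu_n + q\lambda_n$ with $q \ne 0$, and $\gamma_2$ is $*$ or $\nu_n$. Moreover, the interior of $E(K_n)$ has an isometry of order $n$.
\end{proposition}

\begin{pf}{Proposition~\ref{hyperbolic}}
The double cover of a disk branched at three points is a one-holed torus, and $3$--braids act on its homology by
\begin{equation}
\label{SL2Z}
\sigma_1 \mapsto \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
\sigma_2 \mapsto \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}, \qquad
\beta \mapsto A = \begin{pmatrix} 10 & 3 \\ 3 & 1 \end{pmatrix}.
\end{equation}
Since $\mathrm{tr}\, A > 2$, the braid $\beta$ is pseudo-Anosov; see \cite[Sections 9.4 and 13.1]{FM}. The interior of $W_1$ is its mapping torus, so $W_1$ is hyperbolic by Theorem~\ref{fibered}. Let $F_1, F_2$ be the finite sets that Theorem~\ref{filling} provides for $W_1$.

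Rotation about $C$ gives an $n$--fold cyclic covering $f : W_n \to W_1$. Both diagrams have writhe zero, so their blackboard parallels represent $\lambda_n$ and $\lambda_1$. The first parallel covers the second $n$ times. Hence
$$f_*(p\mu_n + q\lambda_n) = p\mu_1 + nq\lambda_1, \qquad f_*(\nu_n) = n\nu_1.$$
As $F_1$ and $F_2$ are finite, there is $n_0$ such that these classes avoid them for all $n \ge n_0$, all $p$, and all $q \ne 0$. For such $n$ the orbifold $W_1(f_*\gamma_1, f_*\gamma_2)$ is hyperbolic, where $f_*$ leaves the symbol $*$ unchanged.

The map $f$ extends to an orbifold covering
$$W_n(\gamma_1, \gamma_2) \longrightarrow W_1(f_*\gamma_1, f_*\gamma_2).$$
Indeed, let $T$ be a boundary torus of $W_1$ and let $\gamma$ be a primitive class on $\widetilde{T} = f^{-1}(T)$. The solid torus attached along $f_*\gamma$ has orbifold fundamental group $H_1(T)/\langle f_*\gamma \rangle$. Its cover corresponding to the subgroup $H_1(\widetilde{T})/\langle \gamma \rangle \cong \mathbb{Z}$ is a nonsingular solid torus with boundary $\widetilde{T}$ and meridian $\gamma$.

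Pulling back the metric shows that $W_n(\gamma_1, \gamma_2)$ is hyperbolic. The deck group $\mathbb{Z}/n\mathbb{Z}$ acts on it by isometries, which gives the last assertion.
\end{pf}

\section{Knots with $\SLO(K) = \mathbb{Q}$ and $\SLs(K) = \emptyset$}
\label{proofs}

\subsection{Proof of Theorem~\ref{main}}
Let $n \ge n_0$. By Proposition~\ref{hyperbolic}, the knot $K_n$ is hyperbolic, and so is $K_n(r)$ for every $r \in \mathbb{Q}$. This is (1). In particular $K_n(r)$ is irreducible, so (2) follows from Proposition~\ref{action} and Theorem~\ref{BRW}. Lemma~\ref{mirror} and Corollary~\ref{amphi} give (3).

By Mostow--Prasad rigidity, the isometry group of a hyperbolic knot complement is a finite group determined by the knot. For $K_n$ it contains an element of order $n$. So each knot type occurs for only finitely many $n$, and the $K_n$ represent infinitely many knot types.
\hspace*{\fill}$\square$(Theorem~\ref{main})

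\subsection{Proof of Theorem~\ref{satellite}}
Let $n \ge n_0$. Regard $K_n$ as a pattern of winding number $3$ in the solid torus $E(C)$, and let $J_n$ be the untwisted satellite with this pattern and companion $J$. Then
$$E(J_n) = E(J) \cup W_n, \qquad J_n(p/q) = E(J) \cup W_n(p\mu_n + q\lambda_n, *),$$
where the preferred longitude of $J$ is glued to $\nu_n$.

In each union the second piece is hyperbolic by Proposition~\ref{hyperbolic}, and both pieces are irreducible with incompressible boundary. Hence $J_n(r)$ is irreducible and toroidal, and its torus decomposition has a hyperbolic piece. This proves (1). The knot $J_n$ is prime, because for a composite knot the piece of the exterior that meets the boundary is Seifert fibered.

For (2) we use an argument of Clay and Watson \cite{CW}. Abelianizing $\pi_1(E(J))$ amounts to replacing $E(J)$ by a solid torus with meridian $\nu_n$. By van Kampen's theorem, this gives an epimorphism $\pi_1(J_n(r)) \to \pi_1(K_n(r))$. Now apply Proposition~\ref{action} and Theorem~\ref{BRW}.

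For (3) we use the Alexander polynomial. Up to units,
$$\Delta_{J_n}(t) = \Delta_{K_n}(t)\,\Delta_J(t^3), \qquad (1+t+t^2)\,\Delta_{K_n}(t) = \det(I - B(\beta^n)),$$
where $B$ is the reduced Burau representation; see \cite[Chapter 8]{BZ} and \cite[Theorem 3.11]{Birman}. At $t=-1$ the representation $B$ specializes to \eqref{SL2Z}, up to conjugacy, and $\Delta_J(-1)$ is an odd integer. Hence
\begin{equation}
\label{det}
|\Delta_{J_n}(-1)| \ge |\det(I - A^n)| = \mathrm{tr}\, A^n - 2 \ge 10^n - 1.
\end{equation}
Seifert's algorithm gives $g(K_n) \le 3n-1$, so $\Delta_{J_n}$ has at most $6n - 1 + 6g(J)$ nonzero coefficients. For large $n$, one of them must therefore have absolute value at least $2$.

On the other hand, if $\SLs(J_n) \ne \emptyset$, then $J_n$ has an integral $L$--space surgery by Theorem~\ref{OS}. Every nonzero coefficient of the Alexander polynomial of such a knot is $\pm 1$ \cite[Corollary 1.3]{OS1}. Thus $\SLs(J_n) = \emptyset$ for large $n$. Finally, \eqref{det} shows that the $J_n$ represent infinitely many knot types.
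\hspace*{\fill}$\square$(Theorem~\ref{satellite})

\begin{remark}
The argument does not give a value for $n_0$, and the theorems do not require one. For $n \ge 5$, the closed braid diagram of $K_n$ is prime and alternating, with $2n \ge 10$ twist regions. So Lackenby's theorem on alternating knots \cite{La}, together with geometrization, shows that $K_n$ satisfies the conditions of Theorem~\ref{main} for every $n \ge 5$ not divisible by $3$.
\end{remark}

\end{document}
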